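\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\ord}{\operatorname{ord}}

\newenvironment{Proof}[1][Proof]{\par\noindent{\sc #1:}}%
  {\hspace*{\fill}\nobreak$\Box$\vspace{3mm}\par}
\newenvironment{Remark}{\vspace{3mm}\par\noindent{\sc Remark:}}{\vspace{3mm}\par}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Creutz proved that the Weil-Ch\^atelet group of an abelian variety over a number field satisfies weak approximation, as Lang and Tate had conjectured. We give a short proof of his theorem. Apart from duality for finite Galois modules, it consists of one computation with a cocycle, in which the Cayley-Hamilton theorem is applied to conjugation by a Frobenius element. The computation also gives an explicit bound for the order of the global class.
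\end{abstract}

\title[Grunwald-Wang for abelian varieties]{A short proof of the Grunwald-Wang theorem for abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

\subsection{Motivation}
Let $k$ be a number field, with completions $k_v$. By the Grunwald-Wang theorem, characters of finite order of the absolute Galois groups of finitely many $k_v$ are always the restrictions of one global character, whose order may have to be larger than theirs. Lang and Tate \cite[p.~683]{LT} conjectured that a torsor under an abelian variety can likewise be prescribed at a given prime. Creutz proved this for any finite number of primes \cite[Theorem 1.3]{Cr}.

His proof describes the obstruction in $\HH^1(k,A)[n]$ in terms of the $n$-Selmer group of the dual abelian variety, using Poitou-Tate duality with local conditions and local duality for abelian varieties. A compactness argument then reduces the problem to a Hasse principle for the inverse limit of the Selmer groups, which is quoted from \cite[Proposition I.6.22]{Mi}. The reduction can be shortened by citing the Cassels-Tate dual exact sequence in the form given in \cite{GT}, but the Hasse principle is still required. It is the hard step, and rests on Serre's vanishing theorem for the cohomology of the $p$-adic Lie algebra attached to the Tate module \cite{Se}.

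\subsection{Statement of results}
We prove Creutz's theorem by a direct computation in a single finite Galois module.

\begin{Theorem}[Creutz]
\label{main}
For every abelian variety $A$ over a number field $k$ and every finite set $S$ of primes of $k$, archimedean or not, restriction maps $\HH^1(k,A)$ onto $\prod_{v\in S}\HH^1(k_v,A)$.
\end{Theorem}

It will follow at once from a statement at finite level.

\begin{Theorem}
\label{finitelevel}
Let $A/k$ be as above and let $p$ be a prime number. There is a power $e=e(A,k,p)$ of $p$ with the following property. If $n$ is a power of $p$, $N=e^4n^2$, and classes $\xi_v\in\HH^1(k_v,A[n])$ are given for $v$ in a finite set $S$, then their images in the groups $\HH^1(k_v,A[N])$ are the restrictions of one class in $\HH^1(k,A[N])$.
\end{Theorem}

The number $e$ is computed from the Frobenius eigenvalues at one prime of good reduction; see (\ref{constant}). One cannot in general take $N=n$ \cite[Theorem 1.4]{Cr}.

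The arithmetic input is duality for finite modules, Chebotar\"ev's density theorem, and Weil's theorem on Frobenius eigenvalues. All three also underlie the earlier proof, the last by way of \cite{Se}. We do without Selmer groups, local duality for abelian varieties and the compactness argument. Above all, we do without \cite[Proposition I.6.22]{Mi}, Serre's theorem and the theory of $p$-adic Lie groups.

Several ideas are borrowed. Removing the obstruction by raising the level is Creutz's strategy, and the last remark of \cite{Cr} indicates a version of theorem \ref{finitelevel} with no explicit level. The key fact, that no Frobenius eigenvalue is a quotient of two Frobenius eigenvalues, is the one Serre exploits in the Lie algebra \cite{Se}. At finite level, \c{C}iperiani and Stix \cite{CS} obtain local-global principles by comparing $A[p]$ with $\End(A[p])$, assuming among other things that these modules share no irreducible subquotient. Our contribution is the elementary proposition \ref{key}, which makes such a comparison work for every $A$ and every $p$.

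\subsection{Organization}
The results we quote are stated in section \ref{Preliminaries}. Section \ref{LocalGlobal} contains the cocycle computation, and section \ref{WeakApproximation} the duality argument. The two are combined in section \ref{AbelianVarieties} to prove theorems \ref{finitelevel} and \ref{main}.

\section{Preliminaries}
\label{Preliminaries}

Write $G_k=\Gal(\bar k/k)$, and $\res_v$ for restriction from $k$ to $k_v$. For a finite $G_k$-module $M$ put $M^\vee=\Hom(M,\bar k^\times)$. Following \cite{Cr}, we call $\eta\in\HH^1(k,M)$ {\em finitely supported} if $\res_v\eta=0$ for all but finitely many $v$. Besides Chebotar\"ev's theorem we use three standard results.

\smallskip
\noindent{\em Local duality} \cite[I.2.3, I.2.13]{Mi}. For every prime $v$, the cup product and the invariant map give a perfect pairing of finite groups
\[ (\,,\,)_v:\HH^1(k_v,M)\times\HH^1(k_v,M^\vee)\to\Q/\Z\,. \]
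The maps induced by a homomorphism of finite modules and by its dual are adjoint for these pairings.

\smallskip
\noindent{\em Poitou-Tate duality} \cite[I.4.10]{Mi}. Let classes $\eta_v\in\HH^1(k_v,M^\vee)$ be given at all primes, all but finitely many of them zero. If $\sum_v(\res_v\xi,\eta_v)_v=0$ for every $\xi\in\HH^1(k,M)$, then some $\eta\in\HH^1(k,M^\vee)$ satisfies $\res_v\eta=\eta_v$ for all $v$.

\smallskip
\noindent{\em Weil's theorem} \cite[\S\S19, 21]{Mu}. Let $B/k$ be an abelian variety with good reduction at a finite prime $w\nmid p$ of norm $q$. The characteristic polynomial of a Frobenius element at $w$, acting on the $p$-adic Tate module of $B$, has integer coefficients, and its complex roots have absolute value $q^{1/2}$.

\section{A local-global principle}
\label{LocalGlobal}

Let $T\neq0$ be a free $\Z_p$-module of finite rank with a continuous linear action of $G_k$.

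\begin{Proposition}
\label{key}
Suppose that $\phi\in G_k$ and $f=\sum_r a_rX^r\in\Z[X]$ satisfy
\begin{enumerate}
\item $\phi$ acts trivially on $T/p^2T$;
\item $\sum_r a_r\,\phi^r\theta\phi^{-r}=0$ for every $\theta\in\End_{\Z_p}(T)$;
\item the determinant of $f(\phi)$ on $T$ is not zero.
\end{enumerate}
Let $e$ be the largest power of $p$ dividing this determinant, let $n$ be any power of $p$, and put $m=e^2n$. Then every finitely supported class in $\HH^1(k,T/m^2T)$ maps to zero in $\HH^1(k,T/nT)$.
\end{Proposition}

\begin{Proof}
Put $M=T/m^2T$. Multiplying by the adjugate of $f(\phi)$ shows that, for $x\in M$,
\begin{equation}
\label{adj}
f(\phi)x=0\quad\Longrightarrow\quad ex=0\,.
\end{equation}

Let $c:G_k\to M$ be a cocycle whose class is finitely supported. Both $c$ and the action on $M$ factor through some finite quotient of $G_k$. By Chebotar\"ev's theorem, each element of this quotient lies in the image of a decomposition group on which $c$ is a coboundary. Hence
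\begin{equation}
\label{cyc}
c(\sigma)\in(\sigma-1)M\quad\text{for all }\sigma\in G_k\,.
\end{equation}
In particular we may subtract a coboundary, which preserves (\ref{cyc}), so that $c(\phi)=0$. The cocycle relation then gives $c(\phi^r\sigma\phi^{-r})=\phi^rc(\sigma)$ for all $r$ and $\sigma$. We will show that $c$ takes its values in $nM$.

Let $H\subset G_k$ be the kernel of the action on $T/mT$. For $\tau\in H$, the endomorphism $\tau-1$ maps $M$ into $mM$ and kills $mM$. By (\ref{cyc}), also $c(\tau)\in mM$. It follows that $\tau\mapsto\tau-1$ and $\tau\mapsto c(\tau)$ are homomorphisms from $H$ to the additive groups $\End(M)$ and $M$. Given $\tau\in H$, evaluate them at
\[ \tau'=\prod_r(\phi^r\tau\phi^{-r})^{a_r}\in H\,, \]
the factors being taken in any order. Using (2), we find
\[ \tau'-1=\sum_r a_r\,\phi^r(\tau-1)\phi^{-r}=0\ \text{ on $M$},\qquad c(\tau')=f(\phi)c(\tau)\,. \]
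The first equality and (\ref{cyc}) force $c(\tau')=0$. So $e\,c(\tau)=0$ by (\ref{adj}).

Thus $ec$ vanishes on $H$. Its values are then fixed by $H$, because
\[ (\tau-1)c(\sigma)=\sigma c(\sigma^{-1}\tau\sigma)-c(\tau)\qquad(\sigma\in G_k,\ \tau\in H)\,. \]
Now the binomial theorem gives, on $T$,
\[ \phi^m-1=m\,u\,(\phi-1),\qquad u=1+\sum_{j=2}^{m}\binom{m-1}{j-1}\frac{(\phi-1)^{j-1}}{j}\,. \]
Since $\ord_p(j)<2(j-1)$ for $j\ge2$, condition (1) shows that $u\in1+p\End_{\Z_p}(T)$, so $u$ is an automorphism of $T$. Therefore $\phi^m$ lies in $H$ and fixes each $e\,c(\sigma)$. Cancelling $u$, we see that $\phi$ fixes $x=me\,c(\sigma)$. Condition (2) with $\theta=1$ says that $f(1)=0$, so $f(\phi)x=0$. By (\ref{adj}), $me^2c(\sigma)=0$. As $me^2=m^2/n$, this means that $c(\sigma)\in nM$.
\end{Proof}

\section{Weak approximation}
\label{WeakApproximation}

The passage from a local-global principle to an existence theorem is standard (compare \cite[IX.2]{NSW} and \cite[Theorem 4.1]{Cr}). We prove the form we need.

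\begin{Proposition}
\label{dual}
Let $\iota:M_1\to M_2$ be a homomorphism of finite $G_k$-modules such that $\iota^\vee_*:\HH^1(k,M_2^\vee)\to\HH^1(k,M_1^\vee)$ kills every finitely supported class. Then for any finite set $S$ and any $(\xi_v)\in\prod_{v\in S}\HH^1(k_v,M_1)$, the family $(\iota_*\xi_v)$ is the restriction of a class in $\HH^1(k,M_2)$.
\end{Proposition}

\begin{Proof}
By local duality, it is enough to check that $(\iota_*\xi_v)$ is orthogonal to each $(\eta_v)\in\prod_{v\in S}\HH^1(k_v,M_2^\vee)$ that is orthogonal to the image of $\HH^1(k,M_2)$. Extend such a family by $\eta_v=0$ for $v\notin S$. By Poitou-Tate duality it comes from a class $\eta\in\HH^1(k,M_2^\vee)$, which is finitely supported. Hence
\[ \sum_{v\in S}(\iota_*\xi_v,\eta_v)_v=\sum_{v\in S}(\xi_v,\res_v\iota^\vee_*\eta)_v=0\,, \]
as required.
\end{Proof}

\section{Application to abelian varieties}
\label{AbelianVarieties}

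\subsection{Weak approximation at finite level}
We may assume $A\ne0$. Put $T=\Hom(A[p^\infty],\mu_{p^\infty})$; by the Weil pairing this is the $p$-adic Tate module of the dual abelian variety. For powers $n\mid N$ of $p$, the dual of the inclusion $A[n]\to A[N]$ is the reduction map $T/NT\to T/nT$.

\medskip
\begin{Proof}[Proof of Theorem \ref{finitelevel}]
Choose a Frobenius element at a finite prime $w\nmid p$ where the dual abelian variety has good reduction, and let $\phi$ be a positive power of it acting trivially on $T/p^2T$. By Weil's theorem, the characteristic polynomial of $\phi$ on $T$ lies in $\Z[X]$, and its roots $\lambda_1,\dots,\lambda_{2g}$ have a common complex absolute value $\rho>1$. Put
\[ f(X)=\prod_{i,j}(\lambda_jX-\lambda_i)\,. \]
This polynomial is symmetric in the $\lambda_i$, so it lies in $\Z[X]$. It is a scalar multiple of $\prod_{i,j}(X-\lambda_i/\lambda_j)$, the characteristic polynomial of conjugation by $\phi$ on $\End_{\Z_p}(T)$. So condition (2) of proposition \ref{key} holds by the Cayley-Hamilton theorem. Condition (3) holds because the integer
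\begin{equation}
\label{constant}
\det f(\phi)=\prod_{i,j,l}(\lambda_j\lambda_l-\lambda_i)
\end{equation}
has no zero factor: $|\lambda_j\lambda_l|=\rho^2\neq\rho=|\lambda_i|$.

Let $e$ be the largest power of $p$ dividing (\ref{constant}), and let $N=(e^2n)^2$. Proposition \ref{key} says that the inclusion $A[n]\to A[N]$ satisfies the hypothesis of proposition \ref{dual}, whose conclusion is the theorem.
\end{Proof}

\subsection{The conjecture of Lang and Tate}
It remains to pass from $A[N]$ to $A$.

\medskip
\begin{Proof}[Proof of Theorem \ref{main}]
The group $\prod_{v\in S}\HH^1(k_v,A)$ is torsion, so it is generated by families $(\alpha_v)$ killed by a prime power $n$. By the Kummer sequence, each such $\alpha_v$ is the image of some $\xi_v\in\HH^1(k_v,A[n])$. Theorem \ref{finitelevel}, applied to these $\xi_v$, gives a class in $\HH^1(k,A[N])$. Its image in $\HH^1(k,A)$ restricts to $\alpha_v$ at every $v\in S$.
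\end{Proof}

\begin{Remark}
The class just constructed is killed by $e^4n^2$, whatever $S$ may be. This bound is not optimal. Bogomolov's theorem on homotheties in the image of Galois \cite{Bo}, combined with Sah's lemma as in the proof of \cite[Theorem 5.1]{Cr}, gives a bound linear in $n$. That route depends on $p$-adic Hodge theory, which the proof above does not need.
\end{Remark}

\end{document}
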